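\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\hD}{\widehat D}
\newcommand{\hR}{\widehat R}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\hop}{\vskip .2cm\noindent}

\newtheorem{enonce}{}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[enonce]{Corollary}
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{defi}[enonce]{Definition}
\newtheorem{fact}[enonce]{Fact}
\newtheorem{example}[enonce]{Example}

\title{Cones over closed pseudo-Riemannian manifolds: a volume formula, Sasakian holonomy and Killing spinors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
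\begin{document}
\maketitle

\begin{abstract}
We study closed pseudo-Riemannian manifolds whose cone has a parallel totally null distribution. The signature is arbitrary and no completeness is assumed. Unless the distribution is its own orthogonal, the volume of the manifold is an explicit multiple of the Euler characteristic of a foliation with affine leaves. The same computation extends Gallot's theorem to closed Sasakian manifolds of every signature, and we give the list of possible holonomy algebras of their cones. Finally, a closed manifold with a real pure Killing spinor has odd dimension and its volume is a Godbillon--Vey number. We construct non-Einstein examples in every odd dimension at least $5$.
\end{abstract}

\section{Introduction.}
The \emph{cone} over a pseudo-Riemannian manifold $(M,g)$ is $\hM=\R_{>0}\times M$ with the metric $\hg=dr^2+r^2g$. Several overdetermined equations on $M$ say that some object on $\hM$ is parallel. A Sasakian structure is a parallel orthogonal complex structure, a Killing spinor is a parallel spinor \cite{Bar,Boh}, and a solution of the Gallot--Tanno equation is a parallel symmetric $2$-tensor \cite{Ga,MM}. In Riemannian geometry one theorem of Gallot \cite{Ga} governs all of them: the cone over a complete manifold is flat or irreducible. Berger's list then applies, and this is how B\"ar \cite{Bar} classified real Killing spinors.

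For indefinite metrics the holonomy of the cone can behave in three ways.
\begin{itemize}
\item It is irreducible. The irreducible holonomy algebras of cones are listed by Alekseevsky, Cort\'es and Leistner in \cite{ACL}.
\item It preserves a non-degenerate subspace. This was studied in \cite{ACGL,Ma,Mo}. Matveev and Mounoud \cite{MM} proved that a closed $M$ is then a quotient of the round sphere.
\item It preserves a totally null subspace.
\end{itemize}
The third case is the obstacle to B\"ar's method. The local structure is described in \cite{ACL} when the subspace has dimension $1$ or $2$, and Lorentzian Sasakian manifolds are considered in \cite{Gal}. Leistner \cite{Le} treated complete manifolds whose cone has a parallel vector field. Mounoud \cite{Mo} studied nilpotent parallel symmetric tensors, and his examples show how flexible this case is on open manifolds. On closed manifolds, \cite{MM} excludes the null distributions which are images of such tensors. As pointed out in \cite[Section 2.2]{ACL}, these results do not show that the cone is irreducible, even for a compact and complete Sasakian, Sasaki--Einstein or $3$-Sasakian manifold.

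We study the third case on closed manifolds. Closed indefinite manifolds may be incomplete, and we never assume completeness. Let $n=\dim M$, let $V$ be a parallel totally null distribution of rank $k\geq1$ on $\hM$, and let $m=n+1-2k$ be the rank of $V^\perp/V$. The points where $V$ is tangent to $M$ form a closed submanifold $Z$. It is foliated by the leaves of $V$, which are affine manifolds. This foliation has a natural invariant transverse measure, and therefore an Euler characteristic $\chi(Z,V)$. Our first result is an exact formula.
\hop
{\bf Theorem \ref{volume}.}
{\sl Let $(M,g)$ be closed. If $k$ is odd then $m=0$. If $k$ is even then
$$m(m+2)\cdots(m+2k-2)\,\vol(M,g)=(-1)^{k/2}(2\pi)^k\,\chi(Z,V).$$
In all cases, $V$ has no parallel complex structure.}
\hop
Chern's conjecture predicts that closed affine manifolds have zero Euler characteristic. So the cone over a closed manifold can be reducible only if $M$ is a quotient of the sphere, or $V=V^\perp$, or the analogue of Chern's conjecture for measured foliations fails. We do not exclude this last possibility in general. For Sasakian manifolds, however, we obtain an unconditional answer.
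\hop
{\bf Theorem \ref{sasaki}.}
{\sl Let $(M,g)$ be a closed Sasakian manifold of dimension at least $3$, whose cone has signature $(2a,2b)$. Either $g$ has constant curvature $1$, or the holonomy algebra of the cone is one of
$$\mathfrak u(a,b),\qquad \mathfrak{su}(a,b),\qquad \mathfrak{sp}(a/2,b/2),\qquad \mathfrak{sp}(2a,\R)\ \ (\mbox{with } a=b).$$}
\hop
The case $V=V^\perp$ does occur, and it is related to Killing spinors. Here the computation gives a secondary characteristic class.
\hop
{\bf Theorems \ref{spinor} and \ref{examples}.}
{\sl Let $(M,g)$ be closed, and assume that its cone has a parallel real pure spinor. Then $n=2k-1$ is odd, and $M$ carries a foliation $\dd$ of codimension $k-1$ whose Godbillon--Vey number satisfies
$$|GV(\dd)|=2^{k-1}k^k(k-1)!\,\vol(M,g).$$
For every odd $n\geq5$ there are such manifolds which are not Einstein.}
\hop
The exclusion of even $n$ uses Klingler's theorem \cite{Kl} on special affine manifolds. Non-Einstein metrics with Killing spinors are well known locally, see \cite{Boh,Lt}.

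The proofs rest on a sequence of divergence identities along the leaves of $V$. They use Newton transformations, in the manner of Reilly \cite{Re} and of Brito, Langevin and Rosenberg \cite{BLR}. They can be seen as a curved version of the cohomological obstructions of Goldman and Hirsch \cite{GH} and of Benoist and Labourie \cite{BL}. The Euler class appears as a residue along $Z$, much as in the work of Heitsch \cite{He}. In the last section we apply the formula to simply connected manifolds.

\section{Parallel null distributions on the cone over a manifold.}
\subsection{The cone.}
Throughout, $M$ is connected of dimension $n\geq 2$, and we identify it with $\{1\}\times M$. The metric $g$ has signature $(p,q)$, where $q$ counts the minus signs. We write $\hD$ and $\hR$ for the Levi-Civita connection and the curvature of $\hg$, and we put $\xi=r\partial_r$.

\begin{fact}\label{fact}
We have $\hD\xi=\Id$ and $\hR(\xi,\cdot)=0$. The cone is flat if and only if $g$ has constant curvature $1$. It is Ricci-flat if and only if $\mathrm{Ric}_g=(n-1)g$.
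\end{fact}
We say that a tensor field $Q$ on $\hM$ has \emph{degree} $d$ if $\hD_\xi Q=dQ$. By Fact \ref{fact}, $\hD Q$ then has degree $d-1$. The curvature $\hR$ has degree $-2$.

A vector field of degree $d$ has the form $X=r^d(f\partial_r+r^{-1}W)$, where $f$ is a function and $W$ a vector field on $M$. The volume element of $\hg$ is $r^ndr\,d\vol_g$, so along $M$ we have
\begin{equation}\label{div}
\dv_{\hg}X=(n+d)\,\hg(X,\xi)+\dv_gW.
\end{equation}
We will use the following theorem for non-degenerate distributions, through their orthogonal projectors.
\begin{prop}[\cite{MM}, Theorem 1; see also \cite{Mo}]\label{MM}
Let $(M,g)$ be closed. If its cone has a parallel symmetric $2$-tensor which is not a multiple of $\hg$, then $g$ is Riemannian of constant curvature $1$.
\end{prop}

\subsection{Basic properties.}
Let $V$ be a parallel totally null distribution of rank $k\geq1$ on $\hM$, and let $m=n+1-2k$. We consider the section of $V^*$ defined by
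$$x=\hg(\xi,\cdot)|_V,$$
and we put $Z=\{x=0\}\cap M$.

\begin{lem}\label{basic}
\begin{enumerate}
\item The connection $\hD$ is flat along the leaves of $V$, which are therefore affine manifolds.
\item For a section $X$ of $V$, we have $\dv_{\hg}X=\tr(\hD X|_V)$. This is the divergence of $X$ computed in affine coordinates of the leaves.
\item The section $x$ has degree $1$ and is parallel along the leaves of $V$.
\item The section $x|_M$ is transverse to the zero section. Hence $Z$ is a closed submanifold of codimension $k$, possibly empty. We have $V|_Z\subset TZ=V^\perp\cap TM$. If $m=0$ then $Z$ is empty.
\item The metric $g$ induces a non-degenerate metric on $TZ/V$, which is invariant under the holonomy of the foliation $V|_Z$.
\end{enumerate}
\end{lem}
{\bf Proof.} For $v,w\in V$ and any vectors $a,b$ we have $\hg(\hR(v,w)a,b)=\hg(\hR(a,b)v,w)=0$. This is the first point. The second holds because $\hD X$ takes its values in $V$.

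From $\hD\xi=\Id$ we get $\hD_ax=\hg(a,\cdot)|_V$, which gives the third point. At a point of $Z$ we have $V\subset\xi^\perp=TM$. The map $a\mapsto \hg(a,\cdot)|_V$ then sends $TM$ onto $V^*$, with kernel $V^\perp\cap TM$. If $m=0$, then $x=0$ would mean $\xi\in V^\perp=V$, and $\xi$ is not null.

Finally, the radical of $g|_{TZ}$ is $V$. For a section $v$ of $V|_Z$ and $a,b\in TZ$ we have $(\mathcal L_vg)(a,b)=\hg(\hD_av,b)+\hg(\hD_bv,a)=0$. $\Box$
\hop
We denote by $\mu$ the volume density of $TZ/V$. This bundle has rank $m-1$, and $\mu$ is an invariant transverse measure.

\begin{defi}
Let $M$ be closed and $k$ even. Let $e=\Pf(\Omega/2\pi)$ be the Euler form of a Euclidean connection on $V$ with curvature $\Omega$. Along the leaves of $V|_Z$, it is a density. We put
$$\chi(Z,V)=\int_Ze\,\mu.$$
\end{defi}
This is the usual Euler characteristic of a measured foliation, see \cite{Co}. When $m=1$ we have $TZ=V$. Then $Z$ is a closed affine manifold of dimension $k$ and $\chi(Z,V)=\chi(Z)$.

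\section{The volume formula.}\label{formula}
We choose a Euclidean metric $\langle\cdot,\cdot\rangle$ of degree $0$ on $V$, by extending any metric on $V|_M$ by radial parallel transport. For $v\in V$, let $S_v$ be the symmetric endomorphism of $V$ such that
$$\hD_v\langle\cdot,\cdot\rangle=\langle S_v\,\cdot,\cdot\rangle.$$
For $u\in V$ we define $B_u\in\mathrm{End}(V)$ by $B_uv=S_vu$.

Let $x^\sharp\in V$ be the vector dual to $x$. On the open set $\{x\neq0\}$ we put
$$u=\frac{x^\sharp}{|x|},\qquad Y=\frac{x^\sharp}{|x|^2},\qquad A=\hD Y|_V\in\mathrm{End}(V).$$
The field $Y$ has degree $-1$ and $A$ has degree $-2$. Since $x(Y)=1$ and $x$ is parallel along $V$, we have
$$x\circ A=0.$$
For $v\in V$ we also have $\hD_vx^\sharp=-S_vx^\sharp$. It follows that
\begin{equation}\label{A}
v(\log|x|)=-\tfrac12\langle S_vu,u\rangle,\qquad Av+2\,v(\log|x|)\,Y=-|x|^{-1}B_uv.
\end{equation}

We define $\sigma_j$ by $\det(\Id+tA)=\sum_j\sigma_jt^j$. Thus $\sigma_0=1$ and $\sigma_k=0$. The Newton transformations of $A$ are $P_0=\Id$ and $P_j=\sigma_j\Id-AP_{j-1}$. We put
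$$X_j=P_jY,\qquad 0\leq j\leq k-1,$$
and we denote by $W_j$ the component of $X_j$ tangent to $M$.

\begin{lem}\label{newton}
On $M\setminus Z$, for $0\leq j\leq k-1$, we have $X_j=\sigma_j\xi+W_j$ and
\begin{equation}\label{rec}
(j+1)\,\sigma_{j+1}=\big(m+2(k-1-j)\big)\,\sigma_j+\dv_gW_j.
\end{equation}
Moreover
\begin{equation}\label{top}
X_{k-1}(\log|x|)=\tfrac12(-1)^k|x|^{-k}\det B_u.
\end{equation}
\end{lem}
{\bf Proof.} As $x\circ A=0$, we have $\hg(X_j,\xi)=x(X_j)=\sigma_j$. In affine coordinates of a leaf, $A^l_i=\partial_iY^l$ and
$$(P_j)^i_l=\frac1{j!}\,\delta^{i\,i_1\dots i_j}_{l\,l_1\dots l_j}\;\partial_{i_1}Y^{l_1}\cdots\partial_{i_j}Y^{l_j},$$
where $\delta$ is the generalized Kronecker symbol. It is skew in its upper indices, so $\partial_i(P_j)^i_l=0$. By Lemma \ref{basic},
$$\dv_{\hg}X_j=\tr(P_jA)=(j+1)\sigma_{j+1}.$$
The field $X_j$ has degree $-1-2j$, and $n-1-2j=m+2(k-1-j)$. So (\ref{rec}) follows from (\ref{div}).

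The endomorphism $P_{k-1}$ is the adjugate of $A$, and $\det A=0$. Hence, for any $\lambda\in V^*$, the endomorphism $v\mapsto Av+\lambda(v)Y$ has determinant $\lambda(P_{k-1}Y)$. We take $\lambda=2\,d\log|x|$ and use (\ref{A}) to get (\ref{top}). $\Box$
\hop
We now integrate these identities. Let $\mu_Z$ be the density on $Z$ obtained as the product of $\mu$ and of the Euclidean volume of $V$. We put
$$\Phi=\int_Z\Big(\int_{u\in V,\ |u|=1}\det B_u\,du\Big)\,\mu_Z.$$

\begin{prop}\label{integral}
Let $M$ be closed. Then $\sigma_{k-1}$ is integrable on $M$, and
\begin{align}
(k-1)!\int_M\sigma_{k-1}&=(m+2)(m+4)\cdots(m+2k-2)\,\vol(M,g),\label{I1}\\
m\int_M\sigma_{k-1}&=\tfrac12(-1)^k\,\Phi.\label{I2}
\end{align}
The product in (\ref{I1}) is equal to $1$ when $k=1$.
\end{prop}
{\bf Proof.} Let $\rho=|x|$ on $M$. By transversality, a neighbourhood of $Z$ can be identified with a disc bundle in $V^*|_Z$, in such a way that $x$ is the tautological section and $\rho$ is the radius.

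At a point of $Z$, choose a Euclidean orthonormal basis $(v_i)$ of $V$ and vectors $e_a\in TZ$ inducing an orthonormal basis of $TZ/V$. Choose also $w_i\in TM$ with $g(w_i,v_l)=\delta_{il}$. The basis $(v_i,e_a,w_i)$ has volume $1$ for $g$, and the vectors $\hD_{w_i}x$ form an orthonormal basis of $V^*$. Therefore, near $Z$,
$$d\vol_g=(1+O(\rho))\,\rho^{k-1}\,d\rho\,du\,\mu_Z.$$

The tensor $S$ is smooth on $M$. So (\ref{A}) gives $|A|=O(\rho^{-1})$, hence $\sigma_j=O(\rho^{-j})$ and $|X_j|=O(\rho^{-j-1})$. In particular $\sigma_j$ is integrable for $j\leq k-1$. By (\ref{A}) again,
$$W_j(\rho)=\rho\,X_j(\log|x|)-\rho\,\sigma_j=O(\rho^{-j}).$$
For small $\varepsilon>0$, Stokes' theorem gives
$$\int_{\{\rho\geq\varepsilon\}}\dv_gW_j=-\varepsilon^{k-1}\int_{\{\rho=\varepsilon\}}W_j(\rho)\,(1+O(\varepsilon))\,du\,\mu_Z.$$
For $j\leq k-2$ this tends to $0$ with $\varepsilon$. For $j=k-1$, (\ref{top}) gives
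$$W_{k-1}(\rho)=\tfrac12(-1)^k\rho^{1-k}\det B_u+O(\rho^{2-k}),$$
so the limit is $-\frac12(-1)^k\Phi$. If $Z$ is empty, all these terms are zero.

We now integrate (\ref{rec}). The equations with $j\leq k-2$ give (\ref{I1}). Since $\sigma_k=0$, the equation with $j=k-1$ gives (\ref{I2}). $\Box$

\begin{lem}\label{euler}
If $k$ is odd then $\Phi=0$. If $k$ is even then
$$\Phi=\frac{2(-1)^{k/2}(2\pi)^k}{(k-1)!}\,\chi(Z,V).$$
\end{lem}
{\bf Proof.} The function $u\mapsto\det B_u$ is a homogeneous polynomial of degree $k$. This settles the odd case.

Let $k$ be even. We work on a leaf, and we see $S$ as a symmetric matrix of $1$-forms $S_{il}$ in an orthonormal frame of $V$. The connection $\nabla=\hD+\frac12S$ is Euclidean. As $\hD$ is flat, the curvature $\Omega$ of $\nabla$ satisfies $\Omega-\frac12d^\nabla S+\frac14S\wedge S=0$. The skew part of this equation is
$$\Omega=-\tfrac14\,S\wedge S.$$

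For any $u\in V$, put $\varphi_i=\sum_lS_{il}u_l$. If $\omega$ is the Euclidean volume form of the leaf, then $\det B_u\,\omega=\varphi_1\wedge\dots\wedge\varphi_k$. Let $u$ be a standard Gaussian vector. The mean of $\varphi_i\wedge\varphi_j$ is $(S\wedge S)_{ij}$. By Wick's formula, the mean of $\varphi_1\wedge\dots\wedge\varphi_k$ is therefore
$$\Pf(S\wedge S)=(-4)^{k/2}(2\pi)^{k/2}\,e.$$
In polar coordinates, the same mean is equal to
$$(2\pi)^{-k/2}\,2^{k-1}(k-1)!\,\Big(\int_{|u|=1}\det B_u\,du\Big)\,\omega.$$
We compare the two expressions and integrate against $\mu$. $\Box$

\begin{thm}\label{volume}
Let $(M,g)$ be a closed pseudo-Riemannian manifold of dimension $n$. Let $V$ be a parallel totally null distribution of rank $k\geq1$ on its cone, and let $m=n+1-2k$.
\begin{enumerate}
\item If $k$ is odd then $m=0$, that is $V=V^\perp$.
\item If $k$ is even then
$$m(m+2)\cdots(m+2k-2)\,\vol(M,g)=(-1)^{k/2}(2\pi)^k\,\chi(Z,V).$$
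\item\label{complex} The bundle $V$ has no parallel complex structure, even when $m=0$.
\end{enumerate}
\end{thm}
{\bf Proof.} The first two points follow from Proposition \ref{integral} and Lemma \ref{euler}.

Assume that $J$ is a parallel complex structure on $V$, and choose the metric $\langle\cdot,\cdot\rangle$ to be Hermitian. The form $x\circ J$ is parallel along the leaves, and $x(JY)=\langle x^\sharp,JY\rangle=0$. Differentiating along $V$ gives $x\circ J\circ A=0$. The image of $A$ is thus annihilated by the two independent forms $x$ and $x\circ J$. Hence $A$ has rank at most $k-2$, and $\sigma_{k-1}=0$ on $M\setminus Z$. This contradicts (\ref{I1}), whose right-hand side is positive. $\Box$
\hop
For $m=1$ and $k$ even the formula reads
\begin{equation}\label{m1}
\vol(M,g)=\tfrac12(-1)^{k/2}\,\chi(Z)\,\vol(S^{2k}),
\end{equation}
where $S^{2k}$ is the unit sphere. This has the shape of the Gauss--Bonnet formula for a space form, although no assumption is made on the curvature.

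\section{K\"ahler cones.}
A manifold $(M,g)$ is \emph{Sasakian} if its cone has a parallel orthogonal complex structure $J$. The signature of the cone is then $(2a,2b)$, and we put $\ell=a+b$.

We recall that the $j$-th prolongation $\mathfrak k^{(j)}$ of a Lie algebra $\mathfrak k\subset\mathfrak{gl}(\ell,\C)$ consists of the symmetric $(j+1)$-linear maps $t$ with values in $\C^\ell$ such that $t(z_1,\dots,z_j,\cdot)\in\mathfrak k$ for all $z_1,\dots,z_j$. We will use the following classical theorem.

\begin{prop}[Cartan; see \cite{KN,GQS}]\label{cartan}
An irreducible complex Lie algebra $\mathfrak k\subset\mathfrak{gl}(\ell,\C)$ with $\mathfrak k^{(2)}\neq0$ is one of $\mathfrak{gl}(\ell,\C)$, $\mathfrak{sl}(\ell,\C)$, $\mathfrak{sp}(\ell,\C)$ and $\C\,\Id\oplus\mathfrak{sp}(\ell,\C)$.
\end{prop}

\begin{thm}\label{sasaki}
Let $(M,g)$ be a closed Sasakian manifold of dimension at least $3$, whose cone has signature $(2a,2b)$. Either $g$ has constant curvature $1$, or the holonomy algebra of the cone is one of
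$$\mathfrak u(a,b),\qquad \mathfrak{su}(a,b),\qquad \mathfrak{sp}(a/2,b/2),\qquad \mathfrak{sp}(2a,\R)\ \ (\mbox{with } a=b),$$
acting irreducibly on $\C^{a+b}$.
\end{thm}
{\bf Proof.} We assume that the cone is not flat, and we fix a point where $\hR\neq0$. Let $T\simeq\C^\ell$ be the tangent space of $\hM$ at this point. Let $H\subset\mathrm U(a,b)$ be the holonomy group and $\h$ its Lie algebra. The complexification $\h_\C$ is a subalgebra of $\mathfrak{gl}_\C(T)$.

\begin{lem}\label{isotypic}
The $\h_\C$-module $T$ is a direct sum of isomorphic irreducible modules.
\end{lem}
{\bf Proof of Lemma \ref{isotypic}.} Let $E$ be a $J$-invariant parallel distribution on the cone. Then $E\cap E^\perp$ is parallel, totally null and $J$-invariant. It is zero by point \ref{complex} of Theorem \ref{volume}. So $E$ is non-degenerate, and Proposition \ref{MM} shows that $E=0$ or $E=T\hM$. Thus $H$ is irreducible over $\C$. The same argument applies to every finite cover of $M$.

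Let $G$ be the Zariski closure of $H$ in $\mathrm U(a,b)$. Let $G^\circ$ be its identity component for the Zariski topology and $\mathfrak g$ its Lie algebra. The group $H\cap G^\circ$ has finite index in $H$ and contains the restricted holonomy group. It is therefore the holonomy group of the cone over a finite cover of $M$. Hence $\mathfrak g_\C$ is irreducible, and in particular reductive.

As $H$ normalizes $\h$, so does $G$, and $\h_\C$ is an ideal of $\mathfrak g_\C$. Write $\mathfrak g_\C=\h_\C\oplus\h'$ as a sum of commuting ideals. Then $T$ is the tensor product of an irreducible $\h_\C$-module and an irreducible $\h'$-module. $\Box$

\begin{lem}\label{prolong}
We have $\h_\C^{(2)}\neq0$.
\end{lem}
{\bf Proof of Lemma \ref{prolong}.} We identify $T$ with $T^{1,0}$. The curvature is of type $(1,1)$, and both $\hR$ and $\hD\hR$ take their values in $\h$. Fix $\bar w\in T^{0,1}$ and let $z_1,z_2,z_3\in T^{1,0}$. By the Bianchi identities, the expressions
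$$\hR(z_1,\bar w)z_2\qquad\mbox{and}\qquad(\hD_{z_1}\hR)(z_2,\bar w)z_3$$
are symmetric in the $z_i$. They define elements of $\h_\C^{(1)}$ and of $\h_\C^{(2)}$ respectively.

If the second expression always vanishes, then $\hD_z\hR=0$ for all $z\in T^{1,0}$. By conjugation, $\hD\hR=0$ at our point. This is impossible, because $\hD_\xi\hR=-2\hR\neq0$. $\Box$
\hop
Write $T=T_1\oplus\dots\oplus T_s$ as in Lemma \ref{isotypic}, and suppose that $s\geq2$. Let $t\in\h_\C^{(1)}$, $z\in T_i$ and $z'\in T_j$ with $i\neq j$. Then $t(z,z')\in T_i\cap T_j=0$. So the element $t(z,\cdot)$ of $\h_\C$ vanishes on $T_j$, and therefore on $T$. Hence $\h_\C^{(1)}=0$, which contradicts Lemma \ref{prolong}. Thus $\h_\C$ is irreducible, and it is one of the four algebras of Proposition \ref{cartan}.

We exclude $\C\,\Id\oplus\mathfrak{sp}(\ell,\C)$ for $\ell\geq4$; for $\ell=2$ this algebra is $\mathfrak{gl}(2,\C)$. Let $\omega$ be the symplectic form and let $t\in\h_\C^{(1)}$. There is a linear form $\lambda$ such that
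$$\omega(t(z_1,z_2),z_3)+\omega(z_2,t(z_1,z_3))=\lambda(z_1)\,\omega(z_2,z_3).$$
The cyclic sum of the left-hand side is zero. So $\lambda\wedge\omega=0$, and $\lambda=0$. This applies to the curvature at any point of $\hM$, brought to $T$ by parallel transport. The Ambrose--Singer theorem then gives $\h_\C\subset\mathfrak{sp}(\ell,\C)$, a contradiction.

If $\h_\C$ is $\mathfrak{gl}(\ell,\C)$ or $\mathfrak{sl}(\ell,\C)$, then $\h$ is $\mathfrak u(a,b)$ or $\mathfrak{su}(a,b)$. If $\h_\C=\mathfrak{sp}(\ell,\C)$, then $\h$ preserves both a Hermitian form and a complex symplectic form. It commutes with the antilinear map $\tau$ relating them. By Schur's lemma we can rescale $\tau$ so that $\tau^2=\pm\Id$. If $\tau^2=-\Id$ then $\h=\mathfrak{sp}(a/2,b/2)$. If $\tau^2=\Id$ then $a=b$ and $\h=\mathfrak{sp}(2a,\R)$. $\Box$

\begin{cor}
Let $(M,g)$ be closed, of any signature, and not of constant curvature $1$. If $(M,g)$ is Sasaki--Einstein, then the holonomy algebra of its cone is one of the last three algebras of Theorem \ref{sasaki}. If $(M,g)$ is $3$-Sasakian, then it is exactly $\mathfrak{sp}(a/2,b/2)$.
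\end{cor}
{\bf Proof.} In the first case the cone is Ricci-flat, so $\h\subset\mathfrak{su}(a,b)$. In the second case it is hyperk\"ahler, so $\h\subset\mathfrak{sp}(a/2,b/2)$. $\Box$

\section{Cones admitting a parallel pure spinor.}
\subsection{Link with the Godbillon--Vey class.}
After multiplying $g$ by a non-zero constant, Killing spinors with non-zero Killing number correspond to parallel spinors on the cone \cite{Bar,Boh}. If $\psi\neq0$ is such a parallel spinor, then
$$V=\{v\in T\hM\ |\ v\cdot\psi=0\}$$
is parallel and totally null. We say that $\psi$ is \emph{real pure} if $V$ has the largest possible rank, namely $k=\lfloor(n+1)/2\rfloor$.

The stabilizer of a real pure spinor acts on $V$ with determinant $\pm1$, so $V$ has a parallel density. Conversely, in signature $(k,k)$, the group $\mathrm{SL}(k,\R)\ltimes\Lambda^2\R^k$ lifts to the spin group and fixes a pure spinor. Hence a parallel distribution $V=V^\perp$ with a parallel volume form determines a spin structure and a parallel real pure spinor. We refer to Kath \cite{Ka} for these facts.

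Let $\dd$ be a foliation of codimension $k-1$ on a closed oriented manifold of dimension $2k-1$. Suppose it is defined by a $(k-1)$-form $\Theta$, given up to sign, and that $d\Theta=\theta\wedge\Theta$. Its Godbillon--Vey number is $GV(\dd)=\int\theta\wedge(d\theta)^{k-1}$.

\begin{thm}\label{spinor}
Let $(M,g)$ be closed. Assume that its cone has a parallel totally null distribution $V$ of rank $k=\lfloor(n+1)/2\rfloor$ with a parallel density. This holds if the cone has a parallel real pure spinor. Then $n=2k-1$ and $g$ has signature $(k-1,k)$. Moreover $\dd=(V\oplus\R\xi)\cap TM$ is a foliation of codimension $k-1$, and
$$|GV(\dd)|=2^{k-1}k^k(k-1)!\,\vol(M,g).$$
\end{thm}
{\bf Proof.} We have $m=0$ or $m=1$. Suppose that $m=1$. By Theorem \ref{volume} and (\ref{m1}), $k$ is even and $\chi(Z)\neq0$. But $Z$ is a closed affine manifold with a parallel density, so a finite cover of $Z$ has a parallel volume form. Klingler \cite{Kl} proved that a closed affine manifold with a parallel volume form has zero Euler characteristic. This is a contradiction.

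Thus $m=0$ and $Z$ is empty. The cone has signature $(k,k)$, and it is orientable because $T\hM\simeq V\oplus V^*$.

Let $(v_i)$ be a local frame of $V$ of unit volume. Put $\nu=v_1^\flat\wedge\dots\wedge v_k^\flat$, where $\flat$ is taken with respect to $\hg$. This form is defined up to sign and is parallel, and its kernel is $V^\perp=V$. The form $\Theta=(\iota_\xi\nu)|_M$ is decomposable and nowhere zero, with kernel $\dd$. We have $d\iota_\xi\nu=\mathcal L_\xi\nu=k\nu$.

Let $Y$ be the vector field of Section \ref{formula}, and put $\eta=Y^\flat|_M$. Contracting $Y^\flat\wedge\nu=0$ with $\xi$ gives $\nu=Y^\flat\wedge\iota_\xi\nu$. Hence $d\Theta=k\,\eta\wedge\Theta$. So $\dd$ is integrable, and
$$GV(\dd)=k^k\int_M\eta\wedge(d\eta)^{k-1}.$$

The integrand is the restriction to $M$ of the contraction of $\xi$ with $\xi^\flat\wedge Y^\flat\wedge(dY^\flat)^{k-1}$. At a point of $M$, the plane $\Pi$ spanned by $\xi$ and $Y$ has Gram determinant $-1$. So $\xi^\flat\wedge Y^\flat$ is a unit area form of $\Pi$, with kernel $\Pi^\perp$. It remains to compute $(dY^\flat)^{k-1}$ on $\Pi^\perp$.

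This space has signature $(k-1,k-1)$ and contains $N=\ker x$ as a maximal null subspace. For $v\in N$ and $w\in\Pi^\perp$ we have
$$dY^\flat(v,w)=\hg(\hD_vY,w)-\hg(\hD_wY,v)=\hg(Av,w).$$
In particular $dY^\flat$ vanishes on $N\times N$. Since $A(V)\subset N$, we have $\det(A|_N)=\sigma_{k-1}$. Therefore
$$\eta\wedge(d\eta)^{k-1}=\pm(k-1)!\,\sigma_{k-1}\,d\vol_g,$$
with a sign depending only on the orientation of $M$. Finally, (\ref{I1}) with $m=0$ gives $\int_M\sigma_{k-1}=2^{k-1}\vol(M,g)$. $\Box$

\subsection{Examples.}
We start from an Einstein example. It comes from the para-K\"ahler structure on the space of geodesics of hyperbolic space, compare \cite{Kan} and \cite[Section 8]{ACGL}.

\begin{example}\label{hyp}
{\rm Let $k\geq2$, and let $\mathcal C$ be the future light cone of Minkowski space $\R^{k,1}$. On the set of non-proportional pairs $(y,y')\in\mathcal C\times\mathcal C$ we consider
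$$K=(-y\cdot y')^s,\quad s=\frac{k-1}{k},\qquad\hg=2\sum_{i,j}\frac{\partial^2K}{\partial y^i\,\partial y'^j}\,dy^i\,dy'^j,$$
where $(y^i)$ and $(y'^j)$ are local coordinates on the two factors.

In horospherical coordinates $(\alpha,z)$ and $(\alpha',z')$ in $\R\times\R^{k-1}$, we have $-y\cdot y'=e^{\alpha+\alpha'}|z-z'|^2$. The invariant volume form of $\mathcal C$ is $e^{(k-1)\alpha}d\alpha\,dz$. Row reduction shows that the matrix of mixed second derivatives of $K$ has determinant
$$s^{k+1}K^k\det\big(\partial_z\partial_{z'}\log|z-z'|^2\big)=c\,e^{(k-1)\alpha}e^{(k-1)\alpha'},\qquad c\neq0.$$
So $\hg$ is a para-K\"ahler metric, and the distribution $V$ tangent to the second factor is parallel and totally null. By the usual formulas for a metric with a potential, this value of the determinant means that $\hg$ is Ricci-flat and that the pull-back of the invariant volume form of the first factor is parallel. Hence $V$ has a parallel volume form.

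The field $\xi=s^{-1}(\partial_\alpha+\partial_{\alpha'})$ satisfies $\xi^\flat=dK$, $\mathcal L_\xi\hg=2\hg$ and $\hg(\xi,\xi)=2K$. So $\hg$ is the cone over the level set $\{2K=1\}$, which is $\mathrm{SO}_0(k,1)/\mathrm{SO}(k-1)$. We divide by a torsion-free cocompact lattice. This gives an Einstein metric $g$ on the unit tangent bundle $M$ of a closed hyperbolic $k$-manifold, whose cone has a parallel real pure spinor.}
\end{example}

\begin{thm}\label{examples}
Let $k\geq3$ and let $M$ be the unit tangent bundle of a closed oriented hyperbolic $k$-manifold. Then $M$ carries metrics of signature $(k-1,k)$ which are not Einstein and whose cone has a parallel real pure spinor. In particular, these metrics have a Killing spinor.
\end{thm}
{\bf Proof.} We deform the metric $g$ of Example \ref{hyp}. Let $\phi$ be a symmetric $2$-tensor on $M$ whose kernel contains $\dd$, and put $\widehat\phi=r^2\phi$. Then $\widehat\phi(V,\cdot)=0$. The cone over $g+\phi$ is $\hg'=\hg+\widehat\phi$. It is non-degenerate, and $\hg'(v,\cdot)=\hg(v,\cdot)$ for $v\in V$.

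\begin{lem}\label{deform}
The distribution $V$ is parallel for $\hg'$. If $\dv_{\hg}\widehat\phi=0$, then its volume form is also parallel for $\hg'$.
\end{lem}
{\bf Proof of Lemma \ref{deform}.} Let $C$ be the difference between the Levi-Civita connections of $\hg'$ and $\hg$. The tensors $\hD_a\widehat\phi$ also vanish when one argument is in $V$. So for $v\in V$ the Koszul formula reduces to
$$2\,\hg'(C(a,v),b)=(\hD_v\widehat\phi)(a,b).$$
This is zero for $b\in V$, hence $C(a,v)\in V^\perp=V$. Let $(v_i,w_i)$ be a basis of null vectors, with $v_i\in V$, $\hg(v_i,w_j)=\delta_{ij}$ and $\hg(w_i,w_j)=0$. Then
$$2\tr\big(C(a,\cdot)|_V\big)=\sum_i(\hD_{v_i}\widehat\phi)(a,w_i)=(\dv_{\hg}\widehat\phi)(a).\qquad\Box$$

As $\dd$ has codimension at least $2$, it has two independent first integrals $q_1,q_2$ on a small open set $U$. We regard them as functions on the cone and put $e_i=\mathrm{grad}_{\hg}\,q_i$. These fields are sections of $V^\perp=V$. For $v\in V$ we have $\hg(\hD_ve_i,a)=\hg(\hD_ae_i,v)=0$. Hence
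$$\hD_{e_i}e_j=0,\qquad[e_1,e_2]=0,\qquad\dv_{\hg}e_i=0.$$
Let $f$ be a function with compact support in $U$, and let $F=r^6f$. We put
$$\widehat\phi=(e_2e_2F)\,dq_1^2-2(e_1e_2F)\,dq_1\,dq_2+(e_1e_1F)\,dq_2^2.$$
Since $e_i=r^{-2}\,\mathrm{grad}_g\,q_i$, this tensor has the form $r^2\phi$, and the kernel of $\phi$ contains $\dd$. It is trace-free, and the relations above show that it is divergence-free. By Lemma \ref{deform}, the cone over $g+t\phi$ has a parallel real pure spinor for every $t\in\R$.

As $\widehat\phi$ is trace-free and divergence-free, the derivative at $t=0$ of the Ricci tensor of $\hg+t\widehat\phi$ is $-\frac12\tr_{\hg}\hD^2\widehat\phi$ plus terms of order zero in $\widehat\phi$. Take $f=f_0\cos(\lambda w)$, where $f_0\neq0$ is a bump function. We choose $w$ so that $dw$ is not null and $e_1w\neq0$ on the support of $f_0$. As $\lambda\to\infty$, the derivative along $M$ is
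$$-\tfrac12\lambda^4\,g(dw,dw)\,f_0\cos(\lambda w)\,\big((e_2w)\,dq_1-(e_1w)\,dq_2\big)^2+O(\lambda^3).$$
It is not zero for large $\lambda$. For small $t\neq0$, the cone over $g+t\phi$ is then not Ricci-flat. Outside $U$, the metric $g+t\phi$ is Einstein with constant $n-1$. By Fact \ref{fact}, it is not Einstein on $M$. $\Box$

\section{Application to simply connected manifolds.}
The right-hand side of the volume formula is a cohomological pairing. It therefore vanishes on many manifolds, whatever the metric.

\begin{cor}\label{simply}
Let $(M,g)$ be closed and simply connected, of signature $(p,q)$ with $q\neq p+1$. Assume that $H^k(M,\R)=0$ for every even $k$ with $2\leq k\leq\min(p,q)$. Then either $(M,g)$ is the round sphere, or the holonomy algebra of its cone is irreducible. In the second case it is the standard representation of one of
$$\mathfrak{so}(p+1,q),\quad\mathfrak u(a,b),\quad\mathfrak{su}(a,b),\quad\mathfrak{sp}(a,b),\quad\mathfrak g_2,\quad\mathfrak g_{2(2)},\quad\mathfrak{spin}(7).$$
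If the cone has a non-zero parallel spinor, then $g$ is Einstein.
\end{cor}
{\bf Proof.} Assume that $(M,g)$ is not the round sphere and that the cone is reducible. By Proposition \ref{MM}, the cone has a parallel totally null distribution $V$ of rank $k\geq1$. Since $q\neq p+1$, we have $m>0$. By Theorem \ref{volume}, $k$ is even and $\chi(Z,V)\neq0$. In particular $Z$ is not empty, so $V$ is tangent to $M$ somewhere and $k\leq\min(p,q)$.

The bundles $TM$ and $V$ are orientable, hence so are $TZ$ and $TZ/V$. Thus $\mu$ is a basic form of top transverse degree on $Z$, and it is closed. Up to sign, $\chi(Z,V)$ is the integral over $Z$ of the product of $\mu$ with the Euler class of $V$. This class lies in $H^k(M,\R)=0$, a contradiction.

The irreducible holonomy algebras of cones are listed in \cite{ACL}. They are those of the statement together with $\mathfrak{so}(j,\C)$, $\mathfrak g_2^\C$, $\mathfrak{spin}(7,\C)$ and $\mathfrak{spin}(3,4)$. These four occur only in neutral signature.

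Finally, let $\psi\neq0$ be a parallel spinor. The image of the Ricci endomorphism of the cone annihilates $\psi$. It therefore lies in a parallel totally null distribution, which is zero. So the cone is Ricci-flat. $\Box$
\hop
For example, Corollary \ref{simply} applies to every metric with $q\neq p+1$ on a sphere, or on a product of two spheres of odd dimensions at least $3$.

Two questions remain open here. We do not know whether there is a closed manifold whose cone has a parallel totally null distribution with $m>0$. By (\ref{m1}), an example with $m=1$ would contain a closed affine manifold with non-zero Euler characteristic. We also do not know whether the algebra $\mathfrak{sp}(2a,\R)$ of Theorem \ref{sasaki} occurs over a closed manifold.

\begin{thebibliography}{99}
\bibitem{ACGL} D. Alekseevsky, V. Cort\'es, A. Galaev, T. Leistner, Cones over pseudo-Riemannian manifolds and their holonomy, J. Reine Angew. Math. 635 (2009), 23--69.
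\bibitem{ACL} D. Alekseevsky, V. Cort\'es, T. Leistner, Geometry and holonomy of indecomposable cones, arXiv:1902.02493.
\bibitem{Bar} C. B\"ar, Real Killing spinors and holonomy, Comm. Math. Phys. 154 (1993), 509--521.
\bibitem{BL} Y. Benoist, F. Labourie, Sur les espaces homog\`enes mod\`eles de vari\'et\'es compactes, Publ. Math. IH\'ES 76 (1992), 99--109.
\bibitem{Boh} C. Bohle, Killing spinors on Lorentzian manifolds, J. Geom. Phys. 45 (2003), 285--308.
\bibitem{BLR} F. Brito, R. Langevin, H. Rosenberg, Int\'egrales de courbure sur des vari\'et\'es feuillet\'ees, J. Differential Geom. 16 (1981), 19--50.
\bibitem{Co} A. Connes, A survey of foliations and operator algebras, Proc. Sympos. Pure Math. 38, Part 1 (1982), 521--628.
\bibitem{Gal} A. Galaev, Holonomy groups and special geometric structures of pseudo-K\"ahlerian manifolds of index 2, arXiv:math/0612392.
\bibitem{Ga} S. Gallot, \'Equations diff\'erentielles caract\'eristiques de la sph\`ere, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 235--267.
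\bibitem{GH} W. Goldman, M. Hirsch, The radiance obstruction and parallel forms on affine manifolds, Trans. Amer. Math. Soc. 286 (1984), 629--649.
\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg, The classification of the irreducible complex algebras of infinite type, J. Analyse Math. 18 (1967), 107--112.
\bibitem{He} J. Heitsch, Independent variation of secondary classes, Ann. of Math. 108 (1978), 421--460.
\bibitem{Kan} M. Kanai, Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations, Ergodic Theory Dynam. Systems 8 (1988), 215--239.
\bibitem{Ka} I. Kath, Parallel pure spinors on pseudo-Riemannian manifolds, in Geometry and Topology of Submanifolds X, World Scientific (2000), 87--103.
\bibitem{Kl} B. Klingler, Chern's conjecture for special affine manifolds, Ann. of Math. 186 (2017), 69--95.
\bibitem{KN} S. Kobayashi, T. Nagano, On filtered Lie algebras and geometric structures II, III, J. Math. Mech. 14 (1965), 513--521 and 679--706.
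\bibitem{Le} T. Leistner, Semi-Riemannian cones, arXiv:2001.07349.
\bibitem{Lt} F. Leitner, Imaginary Killing spinors in Lorentzian geometry, arXiv:math/0302024.
\bibitem{Ma} V. Matveev, Gallot--Tanno theorem for pseudo-Riemannian metrics and a proof that decomposable cones over closed complete pseudo-Riemannian manifolds do not exist, arXiv:0906.2410.
\bibitem{MM} V. Matveev, P. Mounoud, Gallot--Tanno theorem for closed incomplete pseudo-Riemannian manifolds and applications, Ann. Global Anal. Geom. 38 (2010), 259--271.
\bibitem{Mo} P. Mounoud, On parallel and symmetric 2-tensorfields on cones over pseudo-Riemannian manifolds, arXiv:1010.4620.
\bibitem{Re} R. Reilly, On the Hessian of a function and the curvatures of its graph, Michigan Math. J. 20 (1973), 373--383.
\end{thebibliography}
\end{document}
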